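\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\re}{\operatorname{Re}}

\title{A Short Proof of Brudnyi's Hartogs Type Theorem on Coverings of
Strongly Pseudoconvex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Brudnyi's extension theorem for fibrewise square
summable $CR$ functions on coverings of strongly pseudoconvex manifolds.
By analytic continuation, every continuous $CR$ function extends off the
preimage of the exceptional set, whatever its growth. The sharp norm
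identity is a formal consequence of this fact. Neither $L^2$ estimates nor
Banach bundles are used, and the Lipschitz hypothesis of the original
theorem is not needed.
\end{abstract}

\section{Introduction.}

{\bf 1.1.} Gromov, Henkin and Shubin [GHS] constructed many holomorphic
$L^2$ functions on regular coverings of strongly pseudoconvex manifolds,
and Brudnyi [Br4] did so on arbitrary coverings. One of the problems of
[GHS] asks for a version of the Hartogs--Bochner theorem in this setting.
For relatively compact domains in Stein manifolds the extension theorem
is in Harvey and Lawson [HL, Theorem 5.1]. Coverings of Stein manifolds were
treated, under growth conditions, in [Br2], [Br3] and [BK] by means of
infinite-dimensional versions of Cartan's theorems.

For coverings of strongly pseudoconvex manifolds, which may contain compact
subvarieties of positive dimension, an extension theorem was proved by
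Brudnyi [Br1, Theorem 1.1]. His argument uses a complete K\"ahler metric off
the exceptional set, an $L^2$ vanishing theorem with specially built
weights, Hironaka's theorem and an analysis of poles along a divisor.

\medskip\noindent
{\bf 1.2.} This note proves that theorem without any of these tools. The
idea is to disregard growth at first. Local holomorphic extension reaches a
neighbourhood that does not depend on the function, so it can be carried out
on all sheets at once with no estimates. Since the resulting extension
theorem holds for \emph{all} $CR$ functions, an extension can take only
values that it takes on the boundary. Since it holds for \emph{all}
coverings, this can be applied to the covering by $k$-tuples of distinct
points of a fibre, which gives the $l_2$ estimate with constant $1$.

The individual tools are classical. Reduction to a $\db$-equation with a
support condition is Ehrenpreis's method [E]. We use it as in [HL], and
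Lemma \ref{boundary} is the usual jump argument for the Bochner--Martinelli
integral. Continuation through the levels of an exhaustion goes back to
Rothstein and to Andreotti and Grauert [AG], and we prove the local step,
Lemma \ref{local}, by the Taylor series argument of Cartan and Thullen [CT].
Closest to Section 3 is the work of Merker and Porten [MP] on complex
spaces. They also use a Morse function tending to $-\infty$ on the set to be
avoided, and the local connectedness of its superlevel sets. Continuation on
coverings without growth conditions appears in Kerner's work [K] on
envelopes of holomorphy, and the use of $1/(F-\lambda)$ in Lemma
\ref{values} is a standard device of that theory. Our contribution is the
combination described in the preceding paragraph.

\medskip\noindent
{\bf 1.3.} Let $M$ be a strongly pseudoconvex manifold of dimension
$n\geq2$, that is, a relatively compact domain with nonempty strongly
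pseudoconvex $C^2$ boundary in a complex manifold. Its \emph{exceptional
set} $C_M$ is the union of its compact irreducible subvarieties of positive
dimension. It is a compact analytic subset of $M$, possibly empty. Fix a
domain $\tD\subset\subset M$ with connected $C^1$ boundary such that
\[
b\tD\cap C_M=\emptyset .
\]

Let $r:M'\to M$ be an unbranched covering, \emph{not necessarily connected}.
For $X\subset M$ we write $X':=r^{-1}(X)$, and ``over $X$'' means ``on
$X'$''. Let $D$ be a connected component of $r^{-1}(\tD)$ or, more generally,
any union of components. A function $f\in C(bD)$ is $CR$ if
$\int_{bD}f\,\db\omega=0$ for all smooth compactly supported $(n,n-2)$-forms
$\omega$ on $M'$. For a function $g$ on $D$, respectively on $bD$, put
\[
|g|_D:=\sup_{x\in\tD}\Big(\sum_{y\in r^{-1}(x)\cap D}|g(y)|^2\Big)^{1/2},
\qquad
|g|_{bD}:=\sup_{x\in b\tD}\Big(\sum_{y\in r^{-1}(x)\cap bD}|g(y)|^2\Big)^{1/2},
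\]
and let $\mathcal H_2(D):=\{g\in\Oh(D):|g|_D<\infty\}$.

\begin{Th}\label{main}
Let $f\in C(bD)$ be a $CR$ function with $|f|_{bD}<\infty$. Then $f$ has an
extension $\hat f\in\mathcal H_2(D)\cap C(\overline D)$, and
$|\hat f|_D=|f|_{bD}$.
\end{Th}

\begin{R}
Theorem 1.1 of [Br1] has the same conclusion. It assumes in addition that
$x\mapsto f|_{r^{-1}(x)\cap bD}$ is, in local trivializations, a Lipschitz
map into $l_2$. Over Stein manifolds this assumption is already absent from
[Br2, Theorem 2.7]. Further results for functions of slow growth are
announced in [Br1]. We have not been able to consult the later paper [Br5]
on such functions, and we claim no priority for the removal of the Lipschitz
condition.
\end{R}

We deduce Theorem \ref{main} from a statement involving no norms. Consider
the algebra
\[
\A(D):=\Oh(D\setminus C_M')\cap C(\overline D\setminus C_M').
\]

\begin{Th}\label{free}
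For every covering $r$ and every $D$ as above, each $CR$ function
$f\in C(bD)$ is the restriction of a function in $\A(D)$.
\end{Th}

\begin{R}
(A) In [Br1, Remark 1.4(B)] it is asked whether extension holds without a
growth condition. By Theorem \ref{free} it does if $\tD\cap C_M=\emptyset$.

(B) In general it does not. Let $M$ and $\tD$ be the disc bundles of radii
$1$ and $1/2$ in a negatively curved line bundle over an elliptic curve.
The pullback of the bundle to $\Co$ is trivial. This gives a covering
$M'\subset\Co^2_{z,w}$ with $C_M'=\{w=0\}$. If the $CR$ function $1/w$ on
$bD$ had an extension $F\in\Oh(D)\cap C(\overline D)$, Lemma \ref{values}
below would give $wF\equiv1$, which is impossible.
\end{R}

\section{Proof of Theorem \ref{main}.}

Here we take Theorem \ref{free} for granted. Its proof, in Section 3, uses
from this section only the elementary facts of 2.1.

\medskip\noindent
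{\bf 2.1.} If $W\subset M$ is open and connected, every component of $W'$
is mapped onto $W$. So the identity theorem takes the following form.
\begin{itemize}
\item[(I)] \emph{A holomorphic function over a connected open set $W$ which
vanishes over a nonempty open subset of $W$ is zero.}
\end{itemize}
Recall also that $W\setminus C_M$ is connected whenever $W$ is.

Let $\chi$ be the characteristic function of $D$. The coefficients of
$\db\chi$ are measures on $bD$. For $f\in C(bD)$ the $(0,1)$-current
$f\,\db\chi$ acts on test $(n,n-1)$-forms by
$\psi\mapsto-\int_{bD}f\psi$. Thus $f$ is $CR$ exactly when $f\,\db\chi$ is
$\db$-closed.

If $\Omega\subset M'$ is open and
$F\in\Oh(D\cap\Omega)\cap C(\overline D\cap\Omega)$, then
\begin{equation}\label{stokes}
\db(\chi F)=F\,\db\chi\quad\text{on }\Omega .
\end{equation}
Indeed, work in a chart near a boundary point, with inner normal $\nu$ at
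that point. For small $t>0$ the translate $F(\cdot+t\nu)$ is holomorphic
across $bD$, so it satisfies (\ref{stokes}) by the Leibniz rule. Now let
$t\to0$. In particular, if $\Omega\supset bD$, then $F|_{bD}$ is $CR$.

\medskip\noindent
{\bf 2.2.} The next lemma serves as a maximum principle on the possibly
unbounded set $D$.

\begin{Lm}\label{values}
Every value of a function $F\in\A(D)$ is attained on $bD$.
\end{Lm}

\begin{proof}
Let $\lambda\in\Co\setminus F(bD)$. The set $C_M'\cup F^{-1}(\lambda)$ is
closed and misses $bD$. By (\ref{stokes}) on its complement, the restriction
of $1/(F-\lambda)$ to $bD$ is $CR$. Theorem \ref{free} extends this
restriction to some $G\in\A(D)$. Then $H:=(F-\lambda)G-1\in\A(D)$ vanishes on
$bD$. By (\ref{stokes}), $\chi H$ is holomorphic over $M\setminus C_M$. It
vanishes over $M\setminus(\overline{\tD}\cup C_M)$, so $H=0$ by (I). Hence
$F$ omits the value $\lambda$.
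\end{proof}

\noindent
{\bf 2.3. Proof of Theorem \ref{main}.}
Let $\hat f\in\A(D)$ extend $f$. Since $f$ is bounded, so is $\hat f$, by
Lemma \ref{values}. By Riemann's removable singularity theorem and the
condition $bD\cap C_M'=\emptyset$, we may regard $\hat f$ as an element of
$\Oh(D)\cap C(\overline D)$.

Let $k\geq1$ be at most the number of sheets of $D\to\tD$, and put
\begin{gather*}
M_k:=\{(y_1,\dots,y_k)\in(M')^k:\ r(y_1)=\dots=r(y_k),\
y_i\neq y_j\text{ for }i\neq j\},\\
D_k:=\{(y_1,\dots,y_k)\in M_k:\ y_1,\dots,y_k\in D\}.
\end{gather*}
Then $M_k$ is an unbranched covering of $M$, and $D_k$ is a union of
components of the preimage of $\tD$. Its boundary $bD_k$ consists of the
points of $M_k$ with all entries in $bD$.

For a unit vector $a\in\Co^k$ the function
\[
F_a(y_1,\dots,y_k):=a_1\hat f(y_1)+\dots+a_k\hat f(y_k)
\]
belongs to $\Oh(D_k)\cap C(\overline{D_k})$. By the Cauchy--Schwarz
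inequality, $|F_a|\leq|f|_{bD}$ on $bD_k$. Lemma \ref{values}, applied to the
covering $M_k$, gives the same bound on $D_k$ off the preimage of $C_M$, and
by continuity it holds on all of $D_k$. Taking the supremum over $a$ we get
\[
\sum_{j=1}^k|\hat f(y_j)|^2\leq|f|_{bD}^2
\quad\text{for all }(y_1,\dots,y_k)\in D_k .
\]
As $k$ is arbitrary, $|\hat f|_D\leq|f|_{bD}$. Conversely, the sum on the
left is at most $|\hat f|_D^2$ on $D_k$, hence by continuity on $bD_k$.
So $|f|_{bD}\leq|\hat f|_D$. \qed

\section{Proof of Theorem \ref{free}.}

We need an exhaustion function (3.1) and two local lemmas in $\Co^n$ (3.2
and 3.3). The covering enters only in 3.4.

\medskip\noindent
{\bf 3.1.} We use the same two classical facts about $M$ as [Br1].
First, there is a proper holomorphic map $\pi$ of $M$ onto a normal Stein
space $X$ such that $\pi(C_M)$ is finite and
$\pi:M\setminus C_M\to X\setminus\pi(C_M)$ is biholomorphic (the Remmert
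reduction, see [R], [G]). Second, $X$ has a proper injective holomorphic map
$\iota$ into $\Co^{2n+1}$ which is an immersion at regular points [N].

With $\Phi:=\iota\circ\pi$, the function
\[
|\Phi|^2+\sum_{a\in\Phi(C_M)}\log|\Phi-a|
\]
is smooth and strictly plurisubharmonic on $M\setminus C_M$, and is proper as
a map from $M\setminus C_M$ to $\Ro$. It is bounded above on
$\overline{\tD}\setminus C_M$, but not on $M\setminus C_M$. These properties
survive a small smooth perturbation in the strong $C^2$ topology, in which
Morse functions are dense [H, Chapter 6, Theorem 1.2]. We fix a smooth Morse
function $\varphi$ having all of them. Being strictly plurisubharmonic,
$\varphi$ has no local maximum.

\medskip\noindent
{\bf 3.2.} In the following lemma it is essential that $V$ does not depend
on $g$.

\begin{Lm}\label{local}
Let $\rho$ be a smooth strictly plurisubharmonic Morse function on an open
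neighbourhood $U$ of $0\in\Co^n$, $n\geq2$, with $\rho(0)=0$. Put
$U^+:=\{\rho>0\}$. There is an open neighbourhood $V\subset U$ of $0$ such
that every $g\in\Oh(U^+)$ coincides on $V\cap U^+$ with a function
holomorphic on $V$.
\end{Lm}

\begin{proof}
By Taylor's formula there are $\gamma>0$, a ball $B\subset\subset U$ centred
at $0$ and a holomorphic polynomial $P$ with $P(0)=0$ such that
\[
\rho(z)\geq\re P(z)+\gamma|z|^2,\qquad z\in\overline B .
\]
We may assume $P\not\equiv0$: otherwise replace $P$ by $\gamma z_1^2/2$ and
$\gamma$ by $\gamma/2$. The compact set $S:=\{z\in bB:\re P(z)\geq0\}$ lies in
$U^+$. Let $Q$ be the open unit polydisc, and choose $\delta>0$ with
$S+2\delta\overline Q\subset U^+$.

Next choose an open neighbourhood $V\subset B\cap\delta Q$ of $0$ such that
$V\cap U^+$ is connected. This is clearly possible if $d\rho(0)\neq0$.
Otherwise, by the Morse lemma, $\rho=|x|^2-|y|^2$ in real coordinates
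$(x,y)\in\Ro^m\times\Ro^{2n-m}$. Here $m\geq n\geq2$, because a real subspace
on which the Hessian is negative definite contains no complex line. Take
for $V$ a small ball in these coordinates. Then $V\cap U^+$ deformation
retracts onto a punctured ball in $\Ro^m$, so it is connected.

Since $P$ is an open map, there is $a\in V$ with $\re P(a)>0$. The compact
set $Z:=\{z\in\overline B:P(z)=P(a)\}$ lies in $U^+$, and $Z\cap bB\subset S$.
The analytic set $Z\cap B$ has pure dimension $n-1\geq1$. The maximum
principle on it and Cauchy's inequalities give, for all $g\in\Oh(U^+)$ and
all multi-indices $\alpha$,
\[
|\partial^\alpha g(a)|\leq\max_S|\partial^\alpha g|
\leq\frac{\alpha!}{(2\delta)^{|\alpha|}}\max_{S+2\delta\overline Q}|g| .
\]
So the Taylor series of $g$ at $a$ converges on $a+2\delta Q\supset V$. Its
sum equals $g$ near $a$, hence on the connected set $V\cap U^+$.
\end{proof}

\noindent
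{\bf 3.3.} The second lemma identifies boundary values.

\begin{Lm}\label{boundary}
Let $f\in C(bD)$, and let $u$ be a distribution near $p\in bD$ which
satisfies $\db u=f\,\db\chi$ and vanishes off $\overline D$. Then the
holomorphic function $u|_D$ tends to $f(p)$ at $p$.
\end{Lm}

\begin{proof}
Take holomorphic coordinates with $p=0$. Subtracting $f(0)\chi$ from $u$, we
may assume that $f(0)=0$. The derivatives
$\mu_j:=\partial u/\partial\overline z_j$ are measures with
$|\mu_j|\leq|f|\sigma$, where $\sigma$ is the surface measure of $bD$, and
$\Delta u=4\sum_j\partial\mu_j/\partial z_j$. Let $E$ be the standard
fundamental solution of $\Delta$. The kernels $K_j:=4\,\partial E/\partial z_j$
are smooth off $0$ and homogeneous of degree $1-2n$. For small $\epsilon>0$
put $B_\epsilon:=\{|z|<\epsilon\}$ and $\Gamma_\epsilon:=bD\cap B_\epsilon$.
By Weyl's lemma,
\begin{equation}\label{rep}
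u(z)=\sum_j\int_{\Gamma_\epsilon}K_j(z-\zeta)\,d\mu_j(\zeta)+h_\epsilon(z),
\qquad z\in B_\epsilon\setminus bD,
\end{equation}
with $h_\epsilon$ harmonic on $B_\epsilon$.

Let $\nu$ be the inner unit normal at $0$. Near $0$ the boundary is a graph
over $\nu^\perp$ with Lipschitz constant at most $1/2$. Hence
$|y-\zeta+s\nu|\geq(|y-\zeta|+|s|)/2$ for $y,\zeta\in\Gamma_\epsilon$ and
$s\in\Ro$. It follows that for $t>0$
\[
|K_j(y-\zeta+t\nu)-K_j(y-\zeta-t\nu)|\leq\frac{A\,t}{(t+|y-\zeta|)^{2n}},
\qquad A=A(n).
\]
(Estimate the two terms separately if $|y-\zeta|\leq t$, and use the mean
value inequality otherwise.) The integral of the right side against
$d\sigma(\zeta)$ on $\Gamma_\epsilon$ is at most
$A_1:=2A\int_{\Ro^{2n-1}}(1+|x|)^{-2n}dx<\infty$.

Every $z\in D$ near $0$ has the form $y+t\nu$ with $y\in bD$ and $t>0$, where
$y,t\to0$ as $z\to0$. Moreover $y-t\nu\notin\overline D$, so $u(y-t\nu)=0$.
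By (\ref{rep}),
\[
|u(z)|=|u(y+t\nu)-u(y-t\nu)|\leq nA_1\sup_{\Gamma_\epsilon}|f|
+|h_\epsilon(y+t\nu)-h_\epsilon(y-t\nu)| .
\]
Let $z\to0$ and then $\epsilon\to0$.
\end{proof}

\noindent
{\bf 3.4. Proof of Theorem \ref{free}.}
The current $\eta:=f\,\db\chi$ on $M'$ is $\db$-closed. By a \emph{solution}
we mean a distribution $u$ with $\db u=\eta$. Two solutions differ by a
holomorphic function. Put $W_t:=\{x\in M\setminus C_M:\varphi(x)>t\}$, and fix
$t_0$ such that the nonempty set $W_{t_0}$ misses $\overline{\tD}$. We shall
continue the zero solution over $W_{t_0}$ to a solution over
$M\setminus C_M$.

Let $T$ be the set of $t\leq t_0$ for which there is a solution over $W_t$
vanishing over $W_{t_0}$. Clearly $t_0\in T$. Each component of $W_t$ meets
$W_{t_0}$, for otherwise the proper function $\varphi$ would attain a maximum
in it. By (I), the solution for each $t\in T$ is therefore unique. So these
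solutions fit together to a solution $u$ over $W_c$, where $c:=\inf T$. We
claim that $c=-\infty$.

Suppose not, and consider the compact set $L:=\{\varphi=c\}$. For $p\in L$
take a coordinate ball $U\subset M\setminus C_M$ centred at $p$. Then $U'$ is
a disjoint union of copies of $U$. By Dolbeault's lemma, every $\db$-closed
$(0,1)$-current on a ball is $\db$ of a distribution on that ball. So there
is a solution $v$ over $U$. Apply Lemma \ref{local}, with $\rho=\varphi-c$, to
the holomorphic function $u-v$ on each sheet, and add $v$ back. We obtain a
neighbourhood $V_p$ of $p$ and a solution $u_p$ over $V_p$ which equals $u$
over $V_p\cap W_c$.

Let $B(q,\delta)$ denote the open balls of a Riemannian metric on $M$; they
are connected. By compactness there is $\delta>0$ such that for each $q\in L$
the ball $B(q,3\delta)$ lies in some $V_p$. Write $w_q$ for the corresponding
$u_p$. If $B(q_1,\delta)$ meets $B(q_2,\delta)$, then $w_{q_1}$ and $w_{q_2}$
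are both defined over $B(q_1,\delta)$. Both equal $u$ over
$B(q_1,\delta)\cap W_c$, which is nonempty since $q_1$ is not a local maximum
of $\varphi$. By (I) they agree over $B(q_1,\delta)$. Thus $u$ extends to a
solution over the open set
\[
W_c\cup\bigcup_{q\in L}B(q,\delta)\ \supset\ \{\varphi\geq c\}.
\]
Since $\varphi$ is proper, this set contains $W_t$ for some $t<c$ (also when
$L$ is empty). This contradicts the definition of $c$. So $u$ is a solution
over $M\setminus C_M$.

The set $M\setminus\overline{\tD}$ is connected. Indeed, since $M$ is
connected, each of its components meets an outer collar of $b\tD$, and this
collar is connected because $b\tD$ is. Hence
$M\setminus(\overline{\tD}\cup C_M)$ is connected. Over this set $u$ is
holomorphic, and over its subset $W_{t_0}$ it is zero. By (I), $u=0$ over the
whole set.

As $bD\cap C_M'=\emptyset$, Lemma \ref{boundary} now applies at every point of
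$bD$. Therefore the function equal to $u$ on $D\setminus C_M'$ and to $f$ on
$bD$ belongs to $\A(D)$. \qed

\end{document}
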